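\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[round]{natbib}

\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\bK}{\boldsymbol K}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The characteristic function of the rough Heston model:\\ no closed form exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
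\maketitle

\begin{abstract}
The characteristic function of the rough Heston model is governed by a fractional Riccati equation. Unlike its classical counterpart, this equation has never been solved in closed form. We prove that it cannot be. For every Hurst index $H\in(0,1/2)$, and as soon as the mean reversion or the correlation is nonzero, neither the Riccati solution nor the characteristic function satisfies an algebraic differential equation in the maturity. This holds even if the coefficients may be arbitrary meromorphic functions of the log-maturity and the Fourier variable. It excludes every finite formula built from Mittag-Leffler functions or Fredholm determinants by algebraic operations, integrations and classical special functions. For nonzero correlation we obtain a similar result in the Fourier variable. The obstruction is found at the explosion time, where the solution has a complete expansion whose exponents cannot be finitely generated.
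\end{abstract}

\section{Introduction}

Much of the success of a pricing model depends on whether it comes with a formula. When years of effort produce only numerical schemes, one would like to know whether a formula has been overlooked or does not exist. The purpose of this paper is to decide this question for the rough Heston model.

\subsection*{From Heston to fractional Riccati equations}

In the model of \citet{H}, the characteristic function of the log-price is expressed through a Riccati equation with constant coefficients. That equation can be linearized, and its solution is a ratio of exponential sums. After \citet{GJR} documented the roughness of volatility, \citet{ER} constructed a rough version of the model and showed that the same structure survives, with the time derivative replaced by a fractional one. The explicit solution was lost in the process. It has been replaced by power series \citep{CGP,GGP}, rational approximations \citep{GR} and multifactor approximations \citep{AE}.

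Linear fractional equations are solved by Mittag-Leffler functions, so one may hope that these functions also solve the quadratic one. A formula of this type was proposed by \citet{W} for the closely related fractional logistic equation, and refuted by \citet{ALN}. To our knowledge, no general impossibility result is available.

The classical tool for such results is differential algebra. \citet{Ho} proved that the Gamma function satisfies no algebraic differential equation, and \citet{O} gave a criterion for Dirichlet series; see \citet{Ru} for a survey. In finance, the closest precedent is the theorem of \citet{G} that implied volatility is not $D$-finite. These results concern equations with rational coefficients. For our purpose this is not enough, since a formula in terms of Mittag-Leffler functions would be a perfectly good answer. We therefore admit all meromorphic functions as building blocks.

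\subsection*{The rough Heston model and main results}

Let $\alpha=H+1/2$ and $I^\alpha f(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}f(s)ds$. The model is
\begin{align*}
dS_t&=S_t\sqrt{V_t}\,dB_t,\\
V_t&=V_0+\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\Big((\theta-\kappa V_s)ds+\nu\sqrt{V_s}\,dW_s\Big),
\end{align*}
where $V_0,\nu>0$, $\theta,\kappa\geq0$, and the Brownian motions $B,W$ have correlation $\rho\in[-1,1]$. By \citet{ER} and \citet{ALP}, for $u\in i\R$ the function $\varphi(t,u)=\E[(S_t/S_0)^u]$ is given by
\begin{equation}\label{eq:cf}
\log\varphi(t,u)=\int_0^t\big(V_0F(\psi(s,u))+\theta\psi(s,u)\big)ds,\qquad \psi=I^\alpha F(\psi),
\end{equation}
where
\[
F(\psi)=c_0+c_1\psi+c_2\psi^2,\qquad c_0=\tfrac12(u^2-u),\quad c_1=\rho\nu u-\kappa,\quad c_2=\tfrac12\nu^2 .
\]
For small $t$, the solution $\psi$ is a convergent power series in $t^\alpha$ whose coefficients are polynomials in $c_0,c_1,c_2$ with nonnegative coefficients. We use this series to define $\psi$ and $\varphi$ for all $u\in\C$.

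\begin{definition}
A function $f$ is \emph{differentially algebraic} over a differential field $\mathbb F$ if $Q(f,f',\ldots,f^{(m)})=0$ for some $m$ and some nonzero polynomial $Q$ with coefficients in $\mathbb F$. Otherwise it is \emph{hypertranscendental} over $\mathbb F$.

Let $\Mc$ be the field of quotients of entire functions of $(\log t,u)\in\C^2$. We say that $f(t,u)$ has a \emph{closed form} if it is differentially algebraic in $t$ over $\Mc$ on $(0,t_0)\times U$, for some $t_0>0$ and some interval $U\subset i\R$.
\end{definition}

This is a generous notion. The field $\Mc$ contains all powers of $t$, the Mittag-Leffler and Wright functions of any entire argument, and the Fredholm determinant of any entire family of trace class operators. Differentially algebraic functions are stable under algebraic operations, differentiation and integration. They are also stable under composition on the left with exponentials, logarithms, and Bessel, hypergeometric, elliptic or Painlev\'e functions. The formula of \citet{H}, which is the case $H=1/2$, is a closed form.

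\begin{theorem}\label{T:main}
Let $H\in(0,1/2)$ and $(\kappa,\rho)\neq(0,0)$.
\begin{enumerate}
\item[(i)] Neither $\psi$ nor $\varphi$ has a closed form.
\item[(ii)] For all but countably many $u\in\C$, the functions $\psi(\cdot,u)$ and $\varphi(\cdot,u)$ are hypertranscendental over $\C(t)$.
\item[(iii)] If $\rho\neq0$, there is $t_0>0$ such that, for all but countably many $t\in(0,t_0)$, the germ of $\varphi(t,\cdot)$ at $u=0$ is hypertranscendental over the field of meromorphic functions of $u\in\C$.
\end{enumerate}
\end{theorem}

When $c_1\ne0$, a rescaling reduces the Riccati equation to a one-parameter family:
\begin{equation}\label{eq:scale}
\psi(t,u)=\frac{c_1}{c_2}\,y_{\eps(u)}\big(c_1^{1/\alpha}t\big),\qquad \eps(u)=\frac{c_0c_2}{c_1^2},
\end{equation}
where
\begin{equation}\label{eq:y}
y_\eps=I^\alpha(\eps+y_\eps+y_\eps^2).
\end{equation}
For $\eps>0$, the function $y_\eps$ explodes at a finite time $T_\eps$. Theorem~\ref{T:main} is derived from the analysis of this singularity, which gives the following local statement.

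\begin{theorem}\label{T:scalar}
For every $\alpha\in(0,1)$ there is a countable set $\Nc$ such that, for all $\eps\in(0,\infty)\setminus\Nc$, the function $y_\eps$ is hypertranscendental over the field of germs of meromorphic functions at $T_\eps$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item \textbf{Expansion.} Near $T_\eps$, the solution expands to all orders in powers of $T_\eps-t$ and their logarithms. Its memory brings in an infinite sequence of exponents $p_n$, which is absent when $\alpha=1$. This is Theorem~\ref{T:exp}.
\item \textbf{Non-vanishing.} For generic $\eps$, every $p_n$ actually occurs. We show this by letting $\eps\to0$, so that the initial time recedes to the remote past. This is Theorem~\ref{T:nonzero}.
\item \textbf{Algebra.} The exponents of a differentially algebraic series are finitely generated, whereas the $p_n$ are not. This is done in Section~\ref{S:alg}.
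\end{itemize}

\begin{remark}
We do not know whether $\Nc$ is empty, and the proof does not cover $\kappa=\rho=0$, where \eqref{eq:scale} has no parameter to vary. The results concern finite formulas in the sense above. They do not restrict infinite series or integral representations.
\end{remark}

\subsection*{Notations}

From now on $\alpha\in(0,1)$, $\gamma=\alpha/2$ and $C_\alpha=\Gamma(2\alpha)/\Gamma(\alpha)$. We write $\N=\{0,1,\ldots\}$ and $(f*g)(x)=\int_0^xf(x-z)g(z)dz$. A central role is played by the probability density
\[
k(x)=\frac{C_\alpha}{\Gamma(\alpha)}e^{-\alpha x}(1-e^{-x})^{\alpha-1}=\sum_{j\geq0}k_je^{-(\alpha+j)x},\qquad k_j>0,
\]
whose Laplace transform is $\hat k(z)=C_\alpha\Gamma(\alpha+z)/\Gamma(2\alpha+z)$. For $n\geq1$ we let $p_n$ be the unique solution of
\begin{equation}\label{eq:roots}
2\hat k(-p_n)=1,\qquad \alpha+n-1<p_n<\alpha+n;
\end{equation}
see Lemma~\ref{L:res}. The additive semigroup generated by $0$, $\alpha$, $1$ and the $p_n$ is denoted by $\Lambda$. It has finitely many points in each bounded set.

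For $N\in[\gamma,\infty)\setminus\Lambda$, let $\Ac_N$ be the space of continuous functions on $[0,\infty)$ of the form
\[
\sum_{p\in\Lambda,\ 0<p<N}P_p(x)e^{-px}+O(e^{-Nx}),
\]
where the $P_p$ are polynomials. Once their degrees are bounded, this is a Banach space for the obvious norm. We call a map into $\Ac_N$ bounded, or analytic, if it is so for some bound on the degrees. Note that $\Ac_\gamma$ consists of the functions that are $O(e^{-\gamma x})$.

Functions of $\tau\in(0,1]$ are identified with functions of $x=-\log\tau\geq0$. We set
\[
\bJ g(\tau)=\frac1{\Gamma(\alpha)}\int_\tau^1(\sigma-\tau)^{\alpha-1}g(\sigma)d\sigma .
\]
The substitution $\sigma=\tau e^z$ gives
\begin{equation}\label{eq:J}
\tau^\alpha\bJ g=C_\alpha^{-1}\,k*(\tau^{2\alpha}g).
\end{equation}

\section{The explosion profile: a dynamical approach}\label{S:exp}

\begin{theorem}\label{T:exp}
For each $\eps>0$, the solution $y_\eps$ explodes at a time $T_\eps<\infty$. Define
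\begin{equation}\label{eq:w}
w_\eps(x)=C_\alpha^{-1}(T_\eps-t)^\alpha y_\eps(t),\qquad t=T_\eps(1-e^{-x}).
\end{equation}
Then $w_\eps-1\in\Ac_N$ for every $N$, and the resulting expansion can be differentiated term by term. The maps $\eps\mapsto T_\eps$ and $\eps\mapsto w_\eps-1\in\Ac_N$ are real analytic on $(0,\infty)$.
\end{theorem}

The leading term $C_\alpha(T_\eps-t)^{-\alpha}$ is the rate predicted by the asymptotic analysis of \citet{RO}; see also \citet{GGP}. We include a proof.

We treat at the same time a limiting solution which starts at $t=-\infty$:
\[
y_0(t)=\sum_{j\geq1}Y_je^{jt},\qquad Y_1>0,\qquad (j^\alpha-1)Y_j=\sum_{i=1}^{j-1}Y_iY_{j-i}\quad(j\geq2).
\]
It solves \eqref{eq:y} with $\eps=0$ and with the integral taken from $-\infty$. Both this series and the series of $y_\eps$ in $t^\alpha$ have positive coefficients, dominated by those of a Catalan recursion. For $\eps\geq0$, let $T_\eps$ be the supremum of the times at which the series converges.

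\begin{lemma}\label{L:bounds}
Let $\eps\geq0$. Then $T_\eps<\infty$. As $t\uparrow T_\eps$, we have $y_\eps(t)\asymp(T_\eps-t)^{-\alpha}$ and $y_\eps^{(m)}(t)=O((T_\eps-t)^{-\alpha-m})$ for every $m$.
\end{lemma}

\begin{proof}
We drop the index $\eps$. Since $y$ increases, $y(t+h)\geq h^\alpha y(t)^2/\Gamma(\alpha+1)$. Hence $y$ doubles from a value $M$ within a time $(2\Gamma(\alpha+1)/M)^{1/\alpha}$. Summing over successive doublings gives $T-t=O(y(t)^{-1/\alpha})$. This proves that $T<\infty$, and the upper bound.

If $y$ were bounded, it would extend beyond $T$ as a continuous solution of the Volterra equation. The partial sums of the series are subsolutions which lie below $y$ before $T$. By comparison they would stay below the extension, and the series would converge beyond $T$. So $y$ is unbounded.

Let $y(t)=M\geq1$ and $y(t')=2M$. As the kernel is decreasing,
\[
2M\leq M+(t'-t)^\alpha(\eps+2M+4M^2)/\Gamma(\alpha+1),
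\]
which gives the lower bound. Finally, positivity of the coefficients yields $|y_\eps(z)|\leq y_\eps(|z|)$ and $|y_0(z)|\leq y_0(\Re z)$. The bounds on the derivatives follow from Cauchy's estimates.
\end{proof}

Changing $Y_1$ translates $y_0$. We choose it so that $T_0=0$, and we set
\[
Y(\tau)=y_0(-\tau),\qquad w_0=C_\alpha^{-1}\tau^\alpha Y.
\]
By \eqref{eq:J}, each $w_\eps$ with $\eps\geq0$ solves on $[0,\infty)$ an equation of the form
\begin{equation}\label{eq:local}
w=h_0+k*\big(w^2+be^{-\alpha x}w+ae^{-2\alpha x}\big).
\end{equation}
For $\eps>0$ we have $h_0=0$, $b=T_\eps^\alpha/C_\alpha$ and $a=\eps b^2$. For $\eps=0$ we have $b=1/C_\alpha$, $a=0$, and $h_0$ is $\tau^\alpha$ times the contribution of the times $\sigma>1$. This contribution is analytic at $\tau=0$, so $h_0\in\Ac_N$ for all $N$.

Let $w=1+\eta$ be a bounded solution of \eqref{eq:local}, with $h_0$ bounded. Then $\eta-2k*\eta=h+k*\eta^2$, where
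\[
h=h_0-\int_x^\infty k+k*\big(be^{-\alpha x}(1+\eta)+ae^{-2\alpha x}\big).
\]
With the resolvent $r$ of Lemma~\ref{L:res}, this reads $\eta=h+r*(h+\eta^2/2)$. The coefficient of $e^x$ must vanish because $\eta$ is bounded. Therefore
\begin{equation}\label{eq:eta}
\eta=h+\bG(h+\eta^2/2),
\end{equation}
where $\bG$ is the operator defined in \eqref{eq:G}.

\begin{lemma}\label{L:conv}
For every $\eps\geq0$, $w_\eps-1\in\Ac_\gamma$.
\end{lemma}

\begin{proof}
\emph{Step 1. We show that $w_\eps\to1$.} By Lemma~\ref{L:bounds}, every sequence of translates $w_\eps(x_i+\cdot)$ with $x_i\to\infty$ has a locally uniformly convergent subsequence. Its limit $v$ is smooth on $\R$, is bounded together with its derivatives, and satisfies
\[
\inf v>0,\qquad v(x)=\int_0^\infty k(z)v(x-z)^2dz .
\]
It suffices to prove that $v\equiv1$. We use an energy functional of the kind that is classical for completely monotone kernels \citep{GLS}. Put $\lambda_j=\alpha+j$ and $v_j(x)=\int_0^\infty e^{-\lambda_jz}v(x-z)^2dz$. Then $v=\sum k_jv_j$ and $v_j'=v^2-\lambda_jv_j$. Moreover $v_j,v_j',v_j''$ are uniformly $O(1/\lambda_j)$, and $\sum k_j/\lambda_j=1$. Hence
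\[
\mathcal E=\frac12\sum_jk_j\lambda_jv_j^2-\frac13v^3
\]
is bounded, and $\mathcal E'=-\sum_jk_j(v_j')^2$.

Each $v_j'$ is thus square integrable and Lipschitz, so it tends to $0$ at $\pm\infty$. It follows that $v-v^2\to0$. Since $\inf v>0$, we get $v\to1$ and $\lambda_jv_j\to1$ at $\pm\infty$. Then $\mathcal E(-\infty)=\mathcal E(+\infty)=1/6$. So $\mathcal E$ is constant, every $v_j'$ vanishes, and $v=v^2=1$.

\emph{Step 2. The rate.} In \eqref{eq:eta} we have $h\in\Ac_\gamma$. The operator $\bG$ is a convolution with a kernel that is integrable against $e^{\gamma|z|}$. It is therefore bounded for the norms $\|g\|_M=\sup_x\min(e^{\gamma x},M)|g(x)|$, uniformly in $M\geq1$. By Step~1, for each $\delta>0$ we have $\|\eta^2\|_M\leq\delta\|\eta\|_M+O(1)$ uniformly in $M$. Taking $\delta$ small in \eqref{eq:eta} bounds $\|\eta\|_M$ independently of $M$.
\end{proof}

\begin{lemma}\label{L:reg}
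Let $w=1+\eta$ solve \eqref{eq:local} with $\eta\in\Ac_\gamma$ and $h_0\in\Ac_N$. Then $\eta\in\Ac_N$. If $(\eta,h_0,a,b)\in\Ac_\gamma\times\Ac_N\times\R^2$ depends analytically on a parameter in a Banach space, then so does $\eta\in\Ac_N$.
\end{lemma}

\begin{proof}
Let $\gamma\leq N'<N''\leq\min(N,N'+\gamma)$ with $N',N''\notin\Lambda$. The maps $\eta\mapsto\eta^2$ and $\eta\mapsto e^{-\alpha x}\eta$ are bounded from $\Ac_{N'}$ to $\Ac_{N''}$. By Lemma~\ref{L:map}, the right side of \eqref{eq:eta} is a bounded polynomial map of $(\eta,h_0,a,b)\in\Ac_{N'}\times\Ac_N\times\R^2$ with values in $\Ac_{N''}$. Finitely many such steps lead from $\gamma$ to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exp}]
Lemmas~\ref{L:bounds}--\ref{L:reg} give the expansion, for $w_0$ as well. The remainder of order $N$ is $O(e^{-Nx})$ and has bounded derivatives of all orders at infinity. By the Landau--Kolmogorov inequality on unit intervals, each of its derivatives is $O(e^{-Nx/2})$. As $N$ is arbitrary, the expansion can be differentiated.

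For analyticity, view \eqref{eq:local}, with $h_0=0$, $b=T^\alpha/C_\alpha$ and $a=\eps b^2$, as an analytic equation in $\Ac_\gamma$ for $(\eta,T,\eps)$. Its derivative in $(\eta,T)$ at a solution $w_\eps$ is
\[
(\zeta,s)\mapsto\zeta-k*((2+q)\zeta)-s\,h_+ .
\]
Here $2+q=2w_\eps+be^{-\alpha x}>0$, $q\in\Ac_\gamma$, and $h_+\in\Ac_\gamma$ is positive on $(0,\infty)$. By Lemma~\ref{L:lin}, $c(h_+)\neq0$, so for each $h\in\Ac_\gamma$ exactly one $s$ gives $c(h+sh_+)=0$. The derivative is thus an isomorphism from $\Ac_\gamma\times\R$ onto $\Ac_\gamma$.

The implicit function theorem yields a local analytic family $(\eta,T)$ indexed by $\eps$. Through \eqref{eq:w}, each member is a solution of \eqref{eq:y} which explodes at $T$. By uniqueness it equals $(w_\eps-1,T_\eps)$. Lemma~\ref{L:reg} completes the proof.
\end{proof}

\section{Non-vanishing of the coefficients: a perturbative approach}\label{S:pert}

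Let $A_n(\eps)$ be the coefficient of $\tau^{p_n}$, without logarithmic factor, in the expansion of $C_\alpha^{-1}\tau^\alpha y_\eps(T_\eps-\tau)$ as $\tau\downarrow0$. By Theorem~\ref{T:exp}, $A_n$ is real analytic on $(0,\infty)$.

\begin{theorem}\label{T:nonzero}
No $A_n$ vanishes identically. Consequently the set $\Nc=\bigcup_{n\geq1}\{\eps>0:A_n(\eps)=0\}$ is countable.
\end{theorem}

We fix $n$, and $N>p_n$ outside $\Lambda$. The idea is to regard $y_\eps$ as a perturbation of $Y$ by a forcing of size $\eps$. This forcing has an expansion in powers of $1/T_\eps$, and its terms are rich enough to detect any nonzero linear functional.

Let $R(t)=\sum_{j\geq1}t^{j\alpha-1}/\Gamma(j\alpha)$. Equation \eqref{eq:y} is equivalent to $y=R*(\eps+y^2)$. The Laplace inversion formula for the Mittag-Leffler function \citep{GKMR} states that
\[
E_\alpha(t^\alpha)=\frac{e^t}\alpha-\int_0^\infty e^{-st}\mu(ds),\qquad
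\mu(ds)=\frac{\sin\pi\alpha}{\pi}\,\frac{s^{\alpha-1}\,ds}{s^{2\alpha}-2s^\alpha\cos\pi\alpha+1}.
\]
Since $E_\alpha(t^\alpha)=1+\int_0^tR$, we get $R(t)=e^t/\alpha+R_0(t)$, where $R_0(t)=\int se^{-st}\mu(ds)$ is integrable. We also define
\[
\chi(t)=\frac{e^t}\alpha-\int_0^{\max(t,0)}R,\qquad t\in\R.
\]
This function is bounded and uniformly continuous. For $t\geq0$ it equals $1+\int e^{-st}\mu(ds)$, so that
\begin{equation}\label{eq:chi}
\chi(t)\to1,\qquad(-1)^j\chi^{(j)}(t)\asymp t^{-\alpha-j}\quad(j\geq1),\qquad t\to\infty .
\end{equation}

For $M\geq1$ and $\tau>0$, let
\[
\bK_Mg(\tau)=\int_\tau^\infty R_0(\sigma-\tau)g(\sigma)d\sigma+\frac1\alpha\int_\tau^Me^{\sigma-\tau}g(\sigma)d\sigma,\qquad\bK=\bK_1,
\]
where the last integral is oriented. The operator $\bK_M$ is bounded on $C_b[M,\infty)$, uniformly in $M$, and $\bK_Mg-\bK g$ is a multiple of $e^{-\tau}$. For $\tau\leq1$,
\begin{equation}\label{eq:split}
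\bK g(\tau)=\bR g(\tau)+\int_1^\infty R_0(\sigma-\tau)g(\sigma)d\sigma,\qquad
\bR g(\tau)=\int_\tau^1R(\sigma-\tau)g(\sigma)d\sigma .
\end{equation}
The last integral in the formula for $\bK g$ is analytic at $\tau=0$, and $1+\bR=(1-\bJ)^{-1}$. The recursion for the $Y_j$ gives $Y(\tau)=Y_1e^{-\tau}+\int_0^\infty R(t)Y(\tau+t)^2dt$, that is,
\[
Y=\beta_0e^{-\tau}+\bK Y^2,\qquad\beta_0=Y_1+\frac1\alpha\int_1^\infty e^\sigma Y(\sigma)^2d\sigma .
\]

Let $\Yc$ be the Banach space of continuous functions on $(0,\infty)$ which are $O(\max(1,\tau^{-\gamma}))$. Let $\Pc_N\subset\Yc$ be the Banach space of functions in $C_b[0,\infty)$ which equal a polynomial of degree less than $N$ plus $O(\tau^N)$ as $\tau\downarrow0$.

\begin{lemma}\label{L:ift}
The map $\bL(\delta,\beta)=\delta-\beta e^{-\tau}-2\bK(Y\delta)$ is an isomorphism from $\Yc\times\R$ onto $\Yc$. For $f$ near $0$ in $\Pc_N$, the equation
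\begin{equation}\label{eq:forced}
y=f+\beta e^{-\tau}+\bK y^2
\end{equation}
has a solution such that $(y-Y,\beta-\beta_0)\in\Yc\times\R$ depends analytically on $f$ and vanishes at $f=0$. The function $C_\alpha^{-1}\tau^\alpha y-1\in\Ac_N$ also depends analytically on $f$.
\end{lemma}

\begin{proof}
The operator $\bK$ maps continuous functions that are $O(\max(1,\tau^{-3\gamma}))$ boundedly into $\Yc$. Hence $\delta\mapsto\bK(Y\delta)$ and $\delta\mapsto\bK\delta^2$ are bounded on $\Yc$.

Fix $f\in\Yc$. Consider the continuous functions $\delta$ on $(0,\infty)$, bounded at infinity, for which $\delta-2\bK(Y\delta)-f$ is a multiple of $e^{-\tau}$. In this condition we may replace $\bK$ by $\bK_M$. For large $M$, the map $\delta\mapsto2\bK_M(Y\delta)$ is a contraction on $C_b[M,\infty)$, and on $(0,M]$ the equation is of Volterra type. There is thus exactly one $\delta$ for each multiple, and these functions form an affine line. Its direction is $Y'$, which solves the homogeneous problem.

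By \eqref{eq:split} and \eqref{eq:J}, the function $\zeta=C_\alpha^{-1}\tau^\alpha\delta$ satisfies
\[
\zeta=h+k*((2+q)\zeta),\qquad q=2(w_0-1)+C_\alpha^{-1}e^{-\alpha x},
\]
for some $h\in\Ac_\gamma$. By Lemma~\ref{L:lin}, $\delta\in\Yc$ if and only if $\lim e^{-x}\zeta=0$. This limit is an affine function on the line. It is not constant because $Y'\notin\Yc$. So the line meets $\Yc$ exactly once, and $\bL$ is an isomorphism.

The implicit function theorem now gives the solution of \eqref{eq:forced}. On $(0,1]$ it satisfies
\[
y=(1-\bJ)\phi+\bJ(y+y^2),\qquad\phi=f+\beta e^{-\tau}+\int_1^\infty R_0(\sigma-\tau)y(\sigma)^2d\sigma .
\]
This is \eqref{eq:local} with $h_0=C_\alpha^{-1}\tau^\alpha(1-\bJ)\phi$. By \eqref{eq:J} and Lemma~\ref{L:map}, $h_0\in\Ac_N$ depends analytically on $f$. We conclude with Lemma~\ref{L:reg}.
\end{proof}

Let $\bar A(f)$ be the coefficient of $\tau^{p_n}$ in $C_\alpha^{-1}\tau^\alpha y$, where $y$ is the solution just constructed. Let $\ell$ be the derivative of $\bar A$ at $0$. Thus $\ell(f)$ is the coefficient of $\tau^{p_n}$ in $C_\alpha^{-1}\tau^\alpha\delta$, where $(\delta,\beta)=\bL^{-1}f$.

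\begin{lemma}\label{L:match}
As $\eps\downarrow0$, we have $T_\eps=\log(1/\eps)+O(1)$ and
\[
A_n(\eps)=\bar A(0)-\eps\,\ell\big(\chi(T_\eps-\cdot)\big)+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $T$ range over the interval on which $Y_1/2\leq\eps e^T/\alpha\leq2Y_1$. Solve \eqref{eq:forced} with $f=-\eps\chi(T-\cdot)$, whose norm in $\Pc_N$ is $O(\eps)$. For $\tau\geq T$ the equation reads
\[
y=De^{-\tau}+\bK_Ty^2,\qquad D=\beta-\frac1\alpha\int_1^Te^\sigma y(\sigma)^2d\sigma-\frac{\eps e^T}\alpha .
\]
Since $y-Y$ and $\beta-\beta_0$ are $O(\eps)$, we have $D=Y_1-\eps e^T/\alpha+o(1)$. As $D$ is continuous in $T$, it vanishes for some $T$ in our interval.

For this $T$, we have $y=\bK_Ty^2$ on $[T,\infty)$, where $y$ is uniformly small. Hence $y=0$ there. For $\tau<T$, equation \eqref{eq:forced} then becomes
\[
y(\tau)=\int_\tau^TR(\sigma-\tau)\big(\eps+y(\sigma)^2\big)d\sigma .
\]
So $y(T-\cdot)$ solves \eqref{eq:y} and explodes at time $T$. Therefore $T=T_\eps$ and $A_n(\eps)=\bar A(f)$. The claim follows from the analyticity of $\bar A$.
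\end{proof}

Let $\|f\|_*$ be the sum of $\sup_\tau e^{-\tau/2}|f(\tau)|$ and of the $\Pc_N$-norm of $f$ on $[0,1]$.

\begin{lemma}\label{L:moment}
The functional $\ell$ extends continuously to the continuous functions with $\|f\|_*<\infty$, and $\ell(\tau^j)\neq0$ for some $j\in\N$.
\end{lemma}

\begin{proof}
\emph{Step 1. The extension.} Suppose that $f\in\Pc_N$ vanishes on $[0,M]$, with $M\geq2$. Then $f=\bL(f,0)+2\bK(Yf)$, and $f$ has zero expansion at $0$. Hence
\[
|\ell(f)|=2|\ell(\bK(Yf))|=O(e^{-M}\sup|f|).
\]
Summing over a partition of unity by functions supported in intervals of bounded length gives the extension.

\emph{Step 2. $\ell$ is not zero.} Fix $N'>N+\alpha$ outside $\Lambda$, and let $q\in\Ac_{N'}$ be as in the proof of Lemma~\ref{L:ift}. We construct a finite sum
\[
\zeta=e^{-p_nx}+\sum_{p\in\Lambda,\ p_n<p<N'}P_p(x)e^{-px}
\]
such that, for some constants $d_j$,
\begin{equation}\label{eq:formal}
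\zeta-k*((2+q)\zeta)=\sum_{\alpha+j<N'}d_je^{-(\alpha+j)x}+O(e^{-N'x}).
\end{equation}
By Lemma~\ref{L:map}, up to terms allowed on the right side, the term $Pe^{-px}$ contributes $(P-2k_pP)e^{-px}$ and terms with larger exponents, where $k_p$ is the operator described there. There are three cases.
\begin{itemize}
\item If $p=p_n$ and $P=1$, then $P-2k_pP=0$ by \eqref{eq:roots}.
\item If $p\notin\alpha+\N$, then $1-2k_p$ is a nonzero power series in $d/dx$. It maps polynomials onto polynomials.
\item If $p\in\alpha+\N$, then $1-2k_p$ raises degrees by exactly one. It is onto modulo constants, and constants are allowed in \eqref{eq:formal}.
\end{itemize}
We can therefore choose the $P_p$ in increasing order of $p$.

Set $\delta=C_\alpha\tau^{-\alpha}\zeta$ on $(0,1]$, and extend it continuously with bounded support. Let $N''=N'-\alpha$, which is not an integer. By \eqref{eq:J}, relation \eqref{eq:formal} says that
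\[
\phi=\delta-\bJ((1+2Y)\delta)
\]
is a polynomial plus $O(\tau^{N''})$. We claim that the same holds for $\bR\phi$. Indeed, $\bR\tau^j=\int_0^{1-\tau}R(t)(\tau+t)^jdt$ is analytic at $0$. For the remainder, the range $\sigma<2\tau$ contributes $O(\tau^{N''})$. On the range $\sigma>2\tau$, we expand $R(\sigma-\tau)$ in $\tau$ to order $\lfloor N''\rfloor$ and use $R^{(m)}(t)=O(t^{\alpha-1-m})$. This gives a polynomial plus $O(\tau^{N''})$, as claimed.

Now $\delta-2\bR(Y\delta)=(1+\bR)\phi$. In view of \eqref{eq:split}, the function $f_0=\bL(\delta,0)$ is bounded, and is a polynomial plus $O(\tau^{N''})$ at $0$. By construction $\ell(f_0)=1$.

\emph{Step 3. Conclusion.} The function $s\mapsto\ell(e^{-s\tau})$ is holomorphic for $\Re s>-1/2$. If all the $\ell(\tau^j)$ were zero, it would vanish identically. Then $\ell$ would vanish on polynomials in $e^{-\tau}$. By the Weierstrass theorem in $C^m$, it would vanish on all smooth functions with compact support in $[0,\infty)$. Since $N''>N$, such functions approximate $f_0$ in the norm $\|\cdot\|_*$. This contradicts Step~2.
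\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonzero}]
Let $j$ be the least integer with $\ell(\tau^j)\neq0$. For large $T$,
\[
\Big\|\chi(T-\tau)-\sum_{i\leq j}\chi^{(i)}(T)\frac{(-\tau)^i}{i!}\Big\|_*=O(T^{-\alpha-j-1}).
\]
This follows from Taylor's formula and \eqref{eq:chi} when $\tau\leq T/2$, and from the weight $e^{-\tau/2}$ when $\tau>T/2$. Using \eqref{eq:chi} again, we find that $|\ell(\chi(T-\cdot))|$ is at least a positive multiple of $T^{-\alpha-j}$.

By Lemma~\ref{L:match}, for small $\eps$ the difference $|A_n(\eps)-\bar A(0)|$ is at least a positive multiple of $\eps|\log\eps|^{-\alpha-j}$. It also tends to zero. So $A_n$ is not constant, and being analytic it has isolated zeros.
\end{proof}

\section{Hypertranscendence: an algebraic approach}\label{S:alg}

By a \emph{series} we mean a formal sum $\sum_pP_p(\log\tau)\tau^p$ with polynomial coefficients, whose support $\{p:P_p\neq0\}\subset\R$ meets each half-line $(-\infty,M]$ in a finite set. The least element of the support is the \emph{order} of the series. Series form an integral domain, on which $\vartheta=\tau\,d/d\tau$ acts.

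A \emph{grid} is a subset of $c+\N\omega_1+\cdots+\N\omega_m$, for some $c\in\R$ and $\omega_1,\ldots,\omega_m>0$. Finite unions of grids are grids. By Dickson's lemma, the positive elements of a grid lie in a semigroup generated by finitely many positive numbers.

The next lemma goes back to \citet{O}; see \citet{GS} for series with real exponents. We give a proof that allows for logarithms.

\begin{lemma}\label{L:ostrowski}
The support of a series which is differentially algebraic over $\C((\tau))$ is a grid.
\end{lemma}

\begin{proof}
After multiplication by an integer power of $\tau$, we may assume that the series $w$ has nonnegative order. Choose a nonzero polynomial $Q$ over $\C[[\tau]]$, of minimal total degree, such that $Q[w]:=Q(w,\vartheta w,\ldots,\vartheta^mw)=0$. By minimality, the series $\partial_jQ[w]$ are not all zero. Let $o$ be the least of their orders, and let $a_j(L)$, with $L=\log\tau$, be the coefficient of $\tau^o$ in $\partial_jQ[w]$.

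Looking at the highest power of $L$, we see that for all real $p$ outside a finite set the operator
\[
\mathcal D_p=\sum_ja_j(L)\,(p+d/dL)^j
\]
is injective on polynomials. Take $M$ larger than $o$ and than this finite set. Write $w=w_M+\tau^Mz$, where $w_M$ collects the exponents up to $M$, so that $z$ has positive order. Expanding $Q$ around $w_M$ and dividing by $\tau^{o+M}$ gives
\[
\sum_ja_j(L)(M+\vartheta)^jz+E(z,\vartheta z,\ldots,\vartheta^mz)=0 .
\]
The coefficients of the polynomial $E$ have positive order. This holds for the linear terms by the definition of $a_j$, for the nonlinear terms because $M>o$, and then for the constant term by the equation itself. Their supports are grids, since $w_M$ is a finite sum. These supports therefore lie in a finitely generated semigroup $\Sigma\subset(0,\infty)$.

Suppose that the support of $z$ is not contained in $\Sigma$. Let $p$ be its least element outside $\Sigma$, with coefficient $P$. The term $E$ cannot contribute to $\tau^p$, so $\mathcal D_{M+p}P=0$. Hence $P=0$, a contradiction.
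\end{proof}

\begin{lemma}\label{L:grid}
The set $\{p_n:n\geq1\}$ is not a grid.
\end{lemma}

\begin{proof}
Write $p_n=\alpha+n-d$. By the reflection formula, \eqref{eq:roots} is the case $z=n$ of
\[
\frac{\sin\pi d}{\sin\pi(\alpha+d)}=2C_\alpha\frac{\Gamma(z+1-\alpha-d)}{\Gamma(z+1-d)} .
\]
For $d$ in a small disc around $0$ and $\Re z\to\infty$, the right side is uniformly equivalent to $2C_\alpha z^{-\alpha}$. By Rouch\'e's theorem, for large $\Re z$ there is a unique root $d(z)$ in this disc. It is holomorphic, real for real $z$, and
\[
d(z)\sim2\pi^{-1}C_\alpha\sin(\pi\alpha)\,z^{-\alpha}.
\]
Thus $p_n=\alpha+n-d(n)$ for large $n$. By Cauchy's estimates this equivalence can be differentiated. Denoting by $\Delta$ the forward difference in $n$, we obtain
\begin{equation}\label{eq:diff}
|\Delta^Mp_n|\asymp n^{-\alpha-M},\qquad M\geq2 .
\end{equation}

Suppose that $p_n=c+\langle e_n,\omega\rangle$, with $e_n\in\N^m$ and $\omega\in(0,\infty)^m$. Then $e_n=O(n)$. Put $M_i=2+i(m+1)$ for $0\leq i\leq m$. The $m+1$ vectors $\Delta^{M_i}e_n\in\mathbb Z^m$ have entries $O(n)$. By Cramer's rule they satisfy a nontrivial relation with integer coefficients $s_i=O(n^m)$. Pairing it with $\omega$ gives
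\[
\sum_is_i\,\Delta^{M_i}p_n=0 .
\]
Let $i$ be the first index with $s_i\neq0$. By \eqref{eq:diff}, the corresponding term is at least a positive multiple of $n^{-\alpha-M_i}$ in absolute value. The later terms are $O(n^{-\alpha-M_i-1})$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scalar}]
Let $\Nc$ be as in Theorem~\ref{T:nonzero}, and let $\eps\notin\Nc$. Suppose that $y_\eps$ satisfies a nontrivial algebraic differential equation with coefficients meromorphic at $T_\eps$. Then so does $\tau^\alpha y_\eps(T_\eps-\tau)$, with coefficients meromorphic at $\tau=0$. Its expansion can be differentiated term by term, so it satisfies the same equation as a formal series. By Lemma~\ref{L:ostrowski}, the support of this series is a grid. But it contains every $p_n$, which contradicts Lemma~\ref{L:grid}.
\end{proof}

It remains to return to the model.

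\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{eq:cf},
\[
\partial_t\varphi/\varphi=V_0F(\psi)+\theta\psi,
\]
which is a polynomial of degree two in $\psi$. If $\varphi$ is differentially algebraic in $t$, then so is $\psi$. In (i) and (ii) it is therefore enough to consider $\psi$. Its series is holomorphic in $(\log t,u)$ on a connected open set $\mathcal O\subset\C^2$, which contains a left half-plane for each $u$. Since $(\kappa,\rho)\neq(0,0)$, the rational function $\eps(u)$ is well defined and nonconstant. So the set
\[
U_*=\{u\in\C:\ c_1\neq0,\ \eps(u)\in(0,\infty)\setminus\Nc\}
\]
is uncountable.

For $u\in U_*$, the function $\psi(\cdot,u)$ satisfies no nontrivial equation whose coefficients are entire in $\log t$. Indeed, \eqref{eq:scale} is a translation in $\log t$, so such an equation would give one for $y_{\eps(u)}$ at small times. It would persist up to $T_{\eps(u)}$ by analyticity, contradicting Theorem~\ref{T:scalar}.

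\emph{Proof of (i).} A closed form gives an equation with coefficients entire in $(\log t,u)$. By the identity theorem it holds on all of $\mathcal O$. It remains nontrivial when $u$ is frozen outside a discrete set, and in particular for some $u\in U_*$. This is a contradiction.

\emph{Proof of (ii).} If the statement fails, one fixed finite family of distinct monomials $t^i\prod_j(\partial_t^j\psi)^{n_j}$ is linearly dependent over $\C$ for uncountably many $u$. Its Wronskian in $t$ then vanishes identically on $\mathcal O$. So the family is dependent for every $u$, which is impossible for $u\in U_*$.

\emph{Proof of (iii).} Let $\mathcal I$ be a half-line of real numbers $u$ with the sign of $\rho$. We take it so far out that, for $i=0,1$ and $u\in\mathcal I$, we have $uc_i'(u)>0$, and $|c_i(v)|<c_i(u)$ for all $v\in[0,u)$. Here $[0,u)$ denotes the segment from $0$ to $u$. On $\mathcal I$, the explosion time of $\psi$ is
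\[
T(u)=c_1^{-1/\alpha}T_{\eps(u)} .
\]
It is analytic, it decreases in $|u|$ by positivity of the coefficients, and it tends to $0$ because $\eps(u)\to1/(4\rho^2)$. So $T(\mathcal I)$ contains an interval $(0,t_0)$.

Put $X=-\log(1-t/T(u))$. Inserting the expansion of Theorem~\ref{T:exp} in \eqref{eq:cf} and integrating, we get
\begin{equation}\label{eq:B}
\log\varphi(t,u)\sim\sum_pB_p(X,u)e^{-pX},\qquad X\to\infty,
\end{equation}
locally uniformly in $u\in\mathcal I$. Here $p$ ranges over $(\Lambda+1-2\alpha)\cup\{0\}$, and $B_p$ is a polynomial in $X$ with coefficients analytic in $u$. All but countably many $t\in(0,t_0)$ are of the form $t=T(u_*)$, where
\begin{itemize}
\item $u_*\in U_*\cap\mathcal I$ and $T'(u_*)\neq0$;
\item $B_p(\cdot,u_*)\neq0$ for every $p$ such that $B_p$ is not identically zero.
\end{itemize}
Fix such a $t$.

By positivity of the coefficients, $\log\varphi(t,\cdot)$ is holomorphic near the segment $[0,u_*)$. Let $u\to u_*$ along this segment and put $\tau=|u_*-u|$. On a disc around $u$ whose radius is a small multiple of $\tau$, the series of $\log\varphi$ is dominated by its value at $(u+u_*)/2$. So every derivative in $u$ is bounded by a power of $1/\tau$. Moreover $e^{-X}/\tau$ is positive and analytic at $\tau=0$. Hence \eqref{eq:B} turns into an expansion of $\log\varphi(t,u)$ as a series in $\tau$. As in the proof of Theorem~\ref{T:exp}, interpolation shows that it can be differentiated term by term.

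Suppose that $\varphi(t,\cdot)$ is differentially algebraic near $0$ over the meromorphic functions on $\C$. Then so is its logarithm, and the equation persists along the segment. By Lemma~\ref{L:ostrowski}, the support of the series in $\tau$ is a grid. In each class modulo $\mathbb Z$, the least $p$ with $B_p\not\equiv0$ belongs to this support, because $B_p(\cdot,u_*)\neq0$. So $\{p:B_p\not\equiv0\}$ is a grid as well.

We now freeze $u=u_*$ in \eqref{eq:B} and differentiate in $X$. With $w=w_{\eps(u_*)}$, we find that the expansion of
\[
w^2+b'e^{-\alpha x}w+a'e^{-2\alpha x}
\]
is supported on a grid, for suitable constants $a',b'$. Its positive exponents and $\alpha$ lie in a finitely generated semigroup of positive numbers. Solving for $w-1$ term by term shows that its exponents lie in the same semigroup. As they include every $p_n$, this contradicts Lemma~\ref{L:grid}.
\end{proof}

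\appendix

\section{Resolvents and expansions}

\begin{lemma}\label{L:res}
The zeros of $1-2\hat k$ are $1$ and one point $-p_n$ in each interval $(-\alpha-n,-\alpha-n+1)$, $n\geq1$. The solution of $r=2k+2k*r$ is
\[
r(x)=r_0e^x+r_-(x),\qquad r_-(x)=\sum_{n\geq1}r_ne^{-p_nx},
\]
where $r_n>0$ for all $n\geq0$ and $\sum_{n\geq1}r_n/p_n<\infty$.
\end{lemma}

\begin{proof}
We have $\hat k(z)=\sum_jk_j/(z+\alpha+j)$. Its imaginary part is negative when $\Im z>0$. On the real line it decreases from $+\infty$ to $-\infty$ between consecutive poles, and from $+\infty$ to $0$ on $(-\alpha,\infty)$, with $\hat k(1)=1/2$. This locates the zeros.

The function $\hat r=(1-2\hat k)^{-1}-1$ has negative imaginary part in the upper half-plane, is positive on $(1,\infty)$, and vanishes at $+\infty$. By the characterization of Stieltjes functions \citep{SSV}, it is therefore of the form $\int m(ds)/(z+s)$ for a positive measure $m$ on $[-1,\infty)$. Since $\hat r$ is meromorphic, $m$ consists of one atom for each pole. Laplace inversion gives the result.
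\end{proof}

We define
\begin{equation}\label{eq:G}
\bG g(x)=(r_-*g)(x)-r_0\int_x^\infty e^{x-z}g(z)dz,
\end{equation}
so that $r*g=\bG g+r_0e^x\int_0^\infty e^{-z}g(z)dz$.

\begin{lemma}\label{L:map}
The operators $g\mapsto k*g$ and $\bG$ are bounded on $\Ac_N$. Modulo $O(e^{-Nx})$ and constant multiples of the $e^{-(\alpha+j)x}$, convolution with $k$ maps $O(e^{-Nx})$ to $0$, and maps $P(x)e^{-px}$, for $p<N$, to $(k_pP)(x)e^{-px}$. Here
\begin{itemize}
\item $k_p=\hat k(d/dx-p)$ if $p\notin\alpha+\N$;
\item $k_pP$ is a positive multiple of $\int_0^xP$ plus a polynomial of degree at most $\deg P$ if $p\in\alpha+\N$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $k$ and $r_-$ are integrable sums of exponentials $e^{-\lambda x}$, with positive weights and $\lambda\in\Lambda$. Consider first one of the finitely many $\lambda<N$. Up to a constant multiple of $e^{-\lambda x}$, convolution with $e^{-\lambda x}$ preserves $O(e^{-Nx})$. It maps $Pe^{-px}$ to $((\lambda-p+d/dx)^{-1}P)e^{-px}$ if $p\neq\lambda$, and to $(\int_0^xP)e^{-px}$ if $p=\lambda$.

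The sum $\tilde k$ of the remaining exponentials is integrable against $e^{N'x}$ for some $N'>N$. Convolution with $\tilde k$ thus preserves $O(e^{-Nx})$, and maps $Pe^{-px}$ to
\[
e^{-px}\int_0^\infty\tilde k(z)e^{pz}P(x-z)dz+O(e^{-Nx}).
\]
Adding up gives the stated form of $k_p$. The last term in \eqref{eq:G} clearly preserves $O(e^{-Nx})$ and each space of functions $Pe^{-px}$.
\end{proof}

\begin{lemma}\label{L:lin}
Let $h,q\in\Ac_\gamma$, and let $\zeta$ be the continuous solution of $\zeta=h+k*((2+q)\zeta)$. Then $c(h)=\lim_{x\to\infty}e^{-x}\zeta(x)$ exists, and $\zeta\in\Ac_\gamma$ if and only if $c(h)=0$. If $2+q\geq0$ and $h>0$ on $(0,\infty)$, then $c(h)\neq0$.
\end{lemma}

\begin{proof}
Since $k+r*k=r/2$, we have $\zeta=h+r*(h+q\zeta/2)$. Let $m(x)=\sup_{z\leq x}e^{-z}|\zeta(z)|$. For some constant $K$,
\[
e^{-x}|\zeta(x)|\leq K+K\int_0^xe^{-\gamma z}m(z)dz+Ke^{-\gamma x}m(x).
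\]
The last term can be absorbed for large $x$, so $m$ is bounded by Gronwall's lemma. Therefore
\[
\zeta=c(h)e^x+h+\bG(h+q\zeta/2),\qquad c(h)=r_0\int_0^\infty e^{-z}(h+q\zeta/2)(z)\,dz .
\]
The operator $\bG$ preserves $O(e^{sx})$ for $-\gamma\leq s<1$. This gives the limit. If $c(h)=0$, each use of this identity lowers the growth exponent of $\zeta$ by $\gamma$, until it reaches $-\gamma$. The converse is clear.

Under the positivity assumptions, $\zeta>0$ on $(0,\infty)$. Choose $x_0,x_1>0$ such that $2+q\geq3/2$ on $[x_0,\infty)$ and $\int_0^{x_1}k>2/3$. By the equation, $\zeta$ cannot come down to its minimum over $[x_0,x_0+x_1]$ at any later time. So $\zeta\notin\Ac_\gamma$, and $c(h)\neq0$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem[Abi Jaber and El Euch(2019)]{AE}
E. Abi Jaber and O. El Euch. Multifactor approximation of rough volatility models. \emph{SIAM J. Financial Math.}, 10:309--349, 2019.

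\bibitem[Abi Jaber et al.(2019)]{ALP}
E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.}, 29:3155--3200, 2019.

\bibitem[Area et al.(2016)]{ALN}
I. Area, J. Losada and J. J. Nieto. A note on the fractional logistic equation. \emph{Physica A}, 444:182--187, 2016.

\bibitem[Callegaro et al.(2021)]{CGP}
G. Callegaro, M. Grasselli and G. Pag\`es. Fast hybrid schemes for fractional Riccati equations (rough is not so tough). \emph{Math. Oper. Res.}, 46:221--254, 2021.

\bibitem[El Euch and Rosenbaum(2019)]{ER}
O. El Euch and M. Rosenbaum. The characteristic function of rough Heston models. \emph{Math. Finance}, 29:3--38, 2019.

\bibitem[Gatheral et al.(2018)]{GJR}
J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. \emph{Quant. Finance}, 18:933--949, 2018.

\bibitem[Gatheral and Radoi\v{c}i\'c(2019)]{GR}
J. Gatheral and R. Radoi\v{c}i\'c. Rational approximation of the rough Heston solution. \emph{Int. J. Theor. Appl. Finance}, 22:1950010, 2019.

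\bibitem[Gerhold(2013)]{G}
S. Gerhold. Can there be an explicit formula for implied volatility? \emph{Appl. Math. E-Notes}, 13:17--24, 2013.

\bibitem[Gerhold et al.(2019)]{GGP}
S. Gerhold, C. Gerstenecker and A. Pinter. Moment explosions in the rough Heston model. \emph{Decis. Econ. Finance}, 42:575--608, 2019.

\bibitem[Gorenflo et al.(2014)]{GKMR}
R. Gorenflo, A. A. Kilbas, F. Mainardi and S. V. Rogosin. \emph{Mittag-Leffler Functions, Related Topics and Applications}. Springer, 2014.

\bibitem[Grigoriev and Singer(1991)]{GS}
D. Yu. Grigoriev and M. F. Singer. Solving ordinary differential equations in terms of series with real exponents. \emph{Trans. Amer. Math. Soc.}, 327:329--351, 1991.

\bibitem[Gripenberg et al.(1990)]{GLS}
G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem[Heston(1993)]{H}
S. L. Heston. A closed-form solution for options with stochastic volatility with applications to bond and currency options. \emph{Rev. Financ. Stud.}, 6:327--343, 1993.

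\bibitem[H\"older(1887)]{Ho}
O. H\"older. \"Uber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. \emph{Math. Ann.}, 28:1--13, 1887.

\bibitem[Ostrowski(1920)]{O}
A. Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. \emph{Math. Z.}, 8:241--298, 1920.

\bibitem[Roberts and Olmstead(1996)]{RO}
C. A. Roberts and W. E. Olmstead. Growth rates for blow-up solutions of nonlinear Volterra equations. \emph{Quart. Appl. Math.}, 54:153--159, 1996.

\bibitem[Rubel(1989)]{Ru}
L. A. Rubel. A survey of transcendentally transcendental functions. \emph{Amer. Math. Monthly}, 96:777--788, 1989.

\bibitem[Schilling et al.(2012)]{SSV}
R. L. Schilling, R. Song and Z. Vondra\v{c}ek. \emph{Bernstein Functions}. De Gruyter, second edition, 2012.

\bibitem[West(2015)]{W}
B. J. West. Exact solution to fractional logistic equation. \emph{Physica A}, 429:103--108, 2015.

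\end{thebibliography}

\end{document}
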